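\documentclass{PoS}

\title{Universal Chiral Mass Splitting of Charmed Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Universal chiral mass splitting}

\abstract{
The chiral splitting $\delta M_D$ of heavy-light screening masses is derived beyond the mean-field approximation, assuming an $O(4)$ chiral transition. The meson acts as a spinor impurity whose coupling to the order parameter runs to a fixed point. As a result, $\delta M_D/m_\pi$ is a universal function of one ratio of chiral susceptibilities, common to $K$, $D$ and $B$ mesons. This function is calculated to next-to-leading order in $\epsilon=4-d$, and its low-temperature asymptotics is obtained directly in three dimensions. At the crossover $\delta M_D$ scales with the light-quark mass as $m_l^{0.403}$, while the condensate scales as $m_l^{0.209}$. Strange charmed mesons obey a different law, so heavy quark symmetry does not make the splitting independent of the light flavor. We also give the critical exponents of the correlations between light and heavy flavors.
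}

\begin{document}

\section{Introduction}

Charmed mesons are among the probes of the chiral crossover in heavy-ion collisions. In the chiral doubling scheme~\cite{doubling}, the mass difference $\delta M$ between the scalar and pseudo-scalar states is proportional to the chiral order parameter. This relation still underlies the use of $\delta M$ as a signal of chiral restoration~\cite{recent}.

Sasaki studied it at finite temperature in a mean-field theory with heavy quark symmetry~\cite{source}. With temperature-dependent couplings matched to lattice condensates, she found $\delta M_D\sim\delta M_{D_s}\sim200$ MeV at the pseudo-critical temperature $T_{\rm pc}$. She concluded that the splitting is blind to the light flavor, and that $D_s$ correlations can detect a remnant of $O(4)$ criticality~\cite{source,fluc}. Later work has used QCD sum rules~\cite{sr}, unitarized hadronic theories~\cite{uni}, lattice QCD~\cite{lat} and, for kaons, Ward identities~\cite{wi}; see Ref.~\cite{review} for a review. To our knowledge, neither the critical exponent of the mass splitting nor its amplitude has been derived.

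The tools for this come from the theory of magnetic impurities. A spin in a critical $O(3)$ medium flows to an interacting fixed point~\cite{vbs}. The generalization to $SO(N)$ spinors was solved at large $N$ in Ref.~\cite{lsvm}, and mobile impurities at a critical point were studied in Ref.~\cite{punk}. The fixed point and the idea that it makes impurity properties universal belong to that literature. Below we identify a heavy-light meson with such an impurity, calculate its parity splitting across the crossover, and derive the dependence on the light and heavy flavors.

\section{Effective theory}

We consider QCD at zero density and let $m_l=m_u=m_d$ become small, with the other quark masses fixed. All masses are screening masses, defined from correlators along $x_3$ at zero frequency and transverse momentum. They are energy levels of the Hamiltonian that generates translations in $x_3$. In the mean-field treatment of Ref.~\cite{source} they coincide with the pole masses. Parity means the reflection of one coordinate transverse to $x_3$.

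We make three assumptions.
\begin{enumerate}
\item[(i)] The transition at $m_l=0$, $T=T_c$ is in the three-dimensional $O(4)$ class~\cite{pw}.
\item[(ii)] The lowest mesons have the $SU(2)_L\times SU(2)_R$ quantum numbers of their valence quarks: $(2,1)\oplus(1,2)$ for $\bar Qq$ with $q=u,d$, and singlets for $\bar Qs$.
\item[(iii)] The fixed point found below in $d=4-\epsilon$ persists at $d=3$ and attracts the meson coupling of QCD.
\end{enumerate}
There is direct support for such a fixed point at $d=3$ for $N=2,3$~\cite{threed} and at large $N$~\cite{lsvm}. We do not prove its existence for $N=4$.

The order parameter $\phi_a=(\vec\pi,\sigma)$ and the operator $\phi^2$ have dimensions $\Delta_\phi=0.518$ and $\Delta_{\phi^2}=1.663$~\cite{has}. Set $y_h=3-\Delta_\phi$, $y_t=3-\Delta_{\phi^2}$ and $t=T/T_c-1$. At fixed scaling variable $z\propto t/m_l^{y_t/y_h}$, in particular along $T_{\rm pc}(m_l)$, the pion mass and the light condensate $\Sigma$ behave as
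\begin{equation}
m_\pi\propto m_l^{1/y_h}=m_l^{0.403}\,,\qquad
\Sigma\propto m_l^{\Delta_\phi/y_h}=m_l^{0.209}\,.
\label{bulkscaling}
\end{equation}
The pseudo-scalar correlator bounds the scalar one~\cite{weingarten}, and the scalar channel contains the S-wave $D\pi$ continuum. Therefore
\begin{equation}
0\le\delta M_D\le m_\pi\,.
\label{bound}
\end{equation}
Equations~(\ref{bulkscaling}) and (\ref{bound}) already exclude $\delta M_D\propto\Sigma$ at small $m_l$, using (i) alone.

To find the correct law, we integrate out all modes except the static order parameter and the meson. The meson remains massive at $T_c$, so its recoil energy, of order $m_\pi^2/M$, is negligible compared with $m_\pi$. It can be placed at $\mathbf{x}_\perp=0$, and the theory becomes
\begin{eqnarray}
S&=&\int d^dx\left[\frac12(\partial\phi)^2+\frac{r_0}{2}\phi^2
+\frac{\lambda_0}{4!}(\phi^2)^2-h\sigma\right]\,,
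\nonumber\\
H_{\rm meson}&=&M_0-g_0\,\Gamma_a\phi_a(\mathbf{x}_\perp=0)\,,\qquad
\Gamma_a\phi_a=\left(\begin{array}{cc}
0&\sigma+i\vec\tau\cdot\vec\pi\\ \sigma-i\vec\tau\cdot\vec\pi&0
\end{array}\right)\,,
\label{model}
\end{eqnarray}
with $h\propto m_l$. This is the usual chiral doubling vertex, and $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$. We keep the number $N$ of components general for the moment, with $\sigma=\phi_N$ and $n=N-1$ pions.

No other coupling is needed. A perturbation on a line is relevant if its dimension is below one, and the only bulk operators of this kind are $1$ and $\phi_a$. The invariants are thus $1$, $\Gamma_5$, $\Gamma_a\phi_a$ and $i\Gamma_5\Gamma_a\phi_a$, and parity removes the two with $\Gamma_5$. Derivative couplings, such as $D^\ast D\pi$, are irrelevant. An explicit term $m_l\Gamma_N$ is negligible compared with $m_\pi$. The coupling $g_0$ is relevant, which is why it cannot be treated to first order.

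We now derive its running. In the symmetric phase with $h\to0$, all bosons have a common mass $m$. Write the splitting as $\delta M=2g_0Zv$, where $v=\langle\sigma\rangle$, and define
\begin{equation}
\int_i\equiv g_0^2\int\frac{d^{d-1}k_i}{(2\pi)^{d-1}\,2\omega_i}\,,\qquad
A=\int_1\frac{1}{\omega_1^2}\,,\qquad
B=\int_1\int_2\frac{1}{\omega_1\omega_2(\omega_1+\omega_2)^2}\,,
\end{equation}
with $\omega_i^2=k_i^2+m^2$.

For $\lambda_0=0$, $Z$ is the expectation value of $\Gamma_N$ in the dressed state that develops from $\Gamma_N=+1$. Emission of a pion reverses $\Gamma_N$ and emission of a $\sigma$ does not. Hence $Z=1-2P$, where $P$ is the probability of an odd number of pions. Rayleigh-Schr\"odinger perturbation theory, with $\Gamma_b\Gamma_a\Gamma_b=(2-N)\Gamma_a$, gives the amplitudes relative to the bare state,
\begin{eqnarray}
\psi_\pi&=&\frac{1}{\omega_1}\left[1+\int_2\left(
\frac{N/\omega_1+(2-N)/\omega_2}{\omega_1+\omega_2}
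-\frac{N}{\omega_1\omega_2}\right)\right]
=\frac{1}{\omega_1}\left[1-\int_2\frac{2n}{\omega_2(\omega_1+\omega_2)}\right]\,,
\nonumber\\
\psi_{\pi\sigma}&=&\frac{1/\omega_1-1/\omega_2}{\omega_1+\omega_2}\,.
\end{eqnarray}
The factors $g_0/\sqrt{2\omega_i}$ are absorbed in the measure. The two components have weights $n(A-2nA^2)$ and $n(A^2-4B)$, and the squared norm of the state is $1+NA+\cdots$. Thus $P=nA-3n^2A^2-4nB$.

At first order in $\lambda_0$, the vertex $(\lambda_0v/6)\,\sigma\phi^2$ attaches three propagators to the line. The integrand is symmetric in their end points, so the matrices appear as the symmetrized product $\Gamma_{(N}\Gamma_b\Gamma_{b)}=\frac{N+2}{3}\Gamma_N$. This changes $Z$ by $-\frac{N+2}{18}C$, where $C=\lambda_0g_0^2\int d^{d-1}x\,G^3$ and $(-\nabla_\perp^2+m^2)G=\delta^{d-1}(x)$. Through two loops,
\begin{equation}
Z^{-2}=1+4nA-16nB+\frac{N+2}{9}\,C\,.
\label{Z}
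\end{equation}

Let $a=g^2/\pi^2$ and $u=\lambda/48\pi^2$ be the $\overline{\rm MS}$ couplings. The integrals $B$ and $C$ have no subdivergences, and at lowest order in the couplings
\begin{equation}
A=\frac a4\left(\frac1\epsilon+\ln\frac\mu m\right)\,,\qquad
B=\frac{a^2}{32\epsilon}+\mbox{finite}\,,\qquad
C=\frac{3\pi^2ua}{2\epsilon}+\mbox{finite}\,.
\end{equation}
The field renormalization is $Z_\phi=1-(N+2)u^2/4\epsilon$. Finiteness of $g_0^2Z^2Z_\phi$ fixes the simple pole of $\ln g_0^2$ to have residue
\begin{equation}
na-\frac n2a^2+\frac{N+2}{6}\pi^2ua+\frac{N+2}{4}u^2\,.
\end{equation}
Acting on it with $a\partial_a+u\partial_u$ gives the first of the flow equations
\begin{eqnarray}
\mu\frac{da}{d\mu}&=&a\left[-\epsilon+n(a-a^2)
+\frac{N+2}{3}\pi^2ua+\frac{N+2}{2}u^2\right]\,,
\nonumber\\
\mu\frac{du}{d\mu}&=&-\epsilon u+(N+8)u^2-3(3N+14)u^3\,.
\label{beta}
\end{eqnarray}
The second is the standard bulk result~\cite{zj}. For $N=3$, Eq.~(\ref{beta}) reproduces the spin-$1/2$ result of Ref.~\cite{vbs}. For $N=4$ the fixed point is
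\begin{equation}
a_\ast=\frac\epsilon3\left[1+\left(\frac5{16}-\frac{\pi^2}{18}\right)\epsilon\right]\,,\qquad
u_\ast=\frac\epsilon{12}\left[1+\frac{13}{24}\epsilon\right]\,.
\label{fp}
\end{equation}
It is infrared stable, with eigenvalue $\omega_a=\epsilon-\frac{17}{48}\epsilon^2$ in the direction of $a$.

\section{Chiral mass splittings}

At the fixed point the value of $g_0$ is forgotten, and the additive constant $M_0$ cancels in the mass difference. A rescaling of lengths by $b$ then gives
\begin{equation}
\delta M(t,h)=b^{-1}\,\delta M(b^{y_t}t,\,b^{y_h}h)\,.
\end{equation}
The pion mass obeys the same equation, so $\delta M/m_\pi$ is a universal function of $z$. To remove the non-universal normalization of $z$, we trade it for
\begin{equation}
w=\frac{\chi_\pi}{\chi_\sigma}-1\,,\qquad
\chi_\pi=\frac{\Sigma}{m_l}\,,\qquad
\chi_\sigma=\frac{\partial\Sigma}{\partial m_l}\,.
\end{equation}
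This ratio is measured in lattice QCD~\cite{kkls}. According to the $O(4)$ equation of state~\cite{ek}, $w$ decreases from infinity to zero as $z$ increases. It equals $3.8$ at $T_c$, and $0.55$ at $T_{\rm pc}$ defined by the peak of $\chi_\sigma$.

The heavier quark enters Eq.~(\ref{model}) only through $M_0$ and $g_0$. We therefore obtain
\begin{equation}
\delta M_K=\delta M_D=\delta M_B=m_\pi\,R(w)\,,\qquad
\delta M_D(T_{\rm pc})\propto m_l^{0.403}\propto\Sigma^{1.93}\,,
\label{main}
\end{equation}
i.e. {\it in the critical region the splitting is fixed by the light sector with no free parameter, whatever the mass of the other quark.} The relative corrections are of order $m_\pi^{\omega_a}$ and $m_\pi/M$, together with the usual bulk corrections to scaling. Heavy quark symmetry has not been used. The effective coupling $\delta M_D/\Sigma$ vanishes along $T_{\rm pc}$ as $m_l^{0.194}$. A quenched coupling, which was an input for the strange sector in Ref.~\cite{source}, is thus generated by fluctuations in the non-strange sector.

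We next calculate $R(w)$. Since $g^2\sim\lambda\sim\epsilon$ and $v^2\sim1/\epsilon$, the tree-level splitting $\delta_0=2g_0v$ is of the same order as $m_\pi$ and must be kept in the energy denominators. At tree level $m_\sigma^2-m_\pi^2=\lambda_0v^2/3=wm_\pi^2$. Hence
\begin{equation}
R^2=\frac{a_\ast}{4u_\ast}\,w=\frac{N+8}{4(N-1)}\,w+O(\epsilon)\,.
\end{equation}
For $N=4$ the coefficient is unity, so that at leading order
\begin{equation}
\delta M_D^2=m_\sigma^2-m_\pi^2\,.
\label{LO}
\end{equation}
We take a fixed $w<1$, for which the scalar lies below the $D\pi$ threshold. This range includes $T_{\rm pc}$ and the whole scaling region above it.

With $v$ the exact expectation value, only the one-loop self-energies contribute at order $\epsilon$. The graph with a cubic bulk vertex is of order $g^3\lambda v\sim\epsilon^2$. A $\sigma$ leaves the meson state unchanged, while a pion turns it into its partner:
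\begin{equation}
M(0^\pm)=M_0\pm\frac{\delta_0}{2}
-g_0^2\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\left[\frac{1}{2\omega_\sigma^2}
+\frac{n}{2\omega_\pi(\omega_\pi\mp\delta_0)}\right]\,.
\label{levels}
\end{equation}
The difference is $\delta M=\delta_0(1-nI)$, where
\begin{equation}
I=g_0^2\int\frac{d^{d-1}k}{(2\pi)^{d-1}}
\frac{1}{\omega_\pi(\omega_\pi^2-\delta_0^2)}
=2A\big|_{m=m_\pi}+\frac a2\,f(\delta_0^2/m_\pi^2)\,.
\end{equation}
The finite part follows by subtracting $1/\omega_\pi^3$ from the integrand and substituting $s=k/\omega_\pi$:
\begin{equation}
f(x)=\int_0^1\frac{xs^2\,ds}{1-x+xs^2}
=1-\sqrt{\frac{1-x}{x}}\,\arcsin\sqrt x\,.
\end{equation}
We now set $N=4$, so the argument of $f$ may be replaced by $w$. The pole cancels against the renormalization of $g_0$. With $L=\ln(m_\pi^2/\mu^2)$,
\begin{equation}
\delta M^2=4\pi^2a\,\mu^\epsilon v^2\left[1+\frac32aL-3af(w)\right]\,.
\label{dM}
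\end{equation}

It remains to eliminate $v$. In the normalization of Eq.~(\ref{model}), $\chi_\pi^{-1}=V'/v$ and $\chi_\sigma^{-1}=V''$, where $V$ is the effective potential. Its one-loop part is $\sum_i m_i^4[\ln(m_i^2/\mu^2)-3/2]/64\pi^2$, summed over the $\sigma$ and three pions. This gives
\begin{equation}
\frac{w}{\chi_\pi}=V''-\frac{V'}{v}
=16\pi^2u\,\mu^\epsilon v^2\left[1+6uL+\frac92u\ln(1+w)\right]\,.
\label{wv}
\end{equation}
The momentum dependence of the pion self-energy comes from the $\pi\sigma$ bubble, with vertices $\lambda_0v/3$. The inverse propagator is
\begin{equation}
\chi_\pi^{-1}+p^2+uw\,m_\pi^2\int_0^1ds\,
\ln\left[1+\frac{s(1-s)p^2}{m_\pi^2(1+sw)}\right]\,.
\end{equation}
It vanishes at $p^2=-m_\pi^2$, so that
\begin{equation}
m_\pi^2\chi_\pi=1+uwJ(w)\,,\qquad
J(w)=\int_0^1ds\,\ln\left[1-\frac{s(1-s)}{1+sw}\right]\,.
\label{pole}
\end{equation}
We multiply Eqs.~(\ref{wv}) and (\ref{pole}), divide by Eq.~(\ref{dM}) and insert Eq.~(\ref{fp}). The terms in $L$ cancel, as universality requires, and the result is
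\begin{eqnarray}
\frac{w}{R^2(w)}&=&1+\epsilon K(w)+O(\epsilon^2)\,,\qquad 0<w<1\,,
\nonumber\\
K(w)&=&\frac{11}{48}+\frac{\pi^2}{18}+f(w)+\frac38\ln(1+w)+\frac{w}{12}J(w)\,.
\label{NLO}
\end{eqnarray}

Both ends of the scaling function can also be studied directly at $d=3$. On the high-temperature side, $w\to0$, Eq.~(\ref{Z}) applies. Let $Z_\phi$ now stand for $m^2\chi_\pi$, let $\Gamma^{(4)}=V''''(0)$, and define
\begin{equation}
X=\frac{3g_0^2Z^2Z_\phi}{\pi m}\,,\qquad
\ell=\frac{Z_\phi^2\,\Gamma^{(4)}}{4\pi m}\,.
\end{equation}
Since $w=\chi_\pi\Gamma^{(4)}v^2/3$ in this limit, $R^2/w\to X/\ell$. The integrals are $A=g_0^2/4\pi m$ and $B=(\ln2-\frac12)A^2$, and $G=K_0(mr)/2\pi$. Differentiating Eq.~(\ref{Z}) at fixed bare couplings gives
\begin{eqnarray}
&&m\frac{d\ln X}{dm}=-1+\eta+X-2b_1X^2+2b_2\ell X\,,
\nonumber\\
&&b_1=\frac{\ln2-1/2}{3}=0.064\,,\qquad
b_2=\frac29\int_0^\infty dr\,rK_0^3(r)=0.130\,.
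\end{eqnarray}
With the bulk values $\eta=0.036$~\cite{has} and $\ell_\ast=1.377$~\cite{gzj}, the stable zero is $X_\ast\simeq0.77$, so $R^2/w\to0.56$. Equation~(\ref{NLO}) at $\epsilon=1$ gives $1/[1+K(0)]=0.56$ as well. Both series are short, and agreement this close may be partly accidental.

On the low-temperature side, $w\to\infty$, no expansion in $\epsilon$ is needed. Take $m_l\to0$ at fixed $0<T<T_c$, and let $F^2=f_\pi^2/T$ be the stiffness of the static pions. Their fluctuation is $\langle\vec\pi^2\rangle=-3m_\pi/4\pi$, which gives the known behavior $\Sigma\simeq\Sigma_0(1+3m_\pi/8\pi F^2)$~\cite{hl}. With $m_\pi^2\propto m_l$, this implies $w\simeq16\pi F^2/3m_\pi$.

At energies of order $m_\pi$ only the pseudo-scalar isodoublet remains. Parity forbids its coupling to a single pion, so the leading interaction is the Weinberg-Tomozawa term~\cite{wt}. For a slow pion this is the potential $\mathbf{I}_D\cdot\mathbf{I}_\pi\,\delta^2(\mathbf{x}_\perp)/2F^2$, up to corrections that vanish with $m_\pi$. For total isospin $1/2$ one has $\mathbf{I}_D\cdot\mathbf{I}_\pi=-1$. In two transverse dimensions this attraction always binds, and the binding energy $E_B=m_\pi-\delta M$ satisfies
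\begin{equation}
1\simeq\frac{1}{2F^2}\int^{k\sim m_\pi}\frac{d^2k}{(2\pi)^2}
\frac{1}{k^2/2m_\pi+E_B}
\simeq\frac{m_\pi}{4\pi F^2}\ln\frac{m_\pi}{E_B}\,.
\end{equation}
The choice of cutoff and the non-ladder graphs do not affect the coefficient of the large logarithm. Thus
\begin{equation}
\lim_{w\to\infty}\frac{\ln[1-R(w)]}{w}=-\frac34\,.
\label{lowT}
\end{equation}
On this side the lowest scalar state is a shallow $D\pi$ bound state, and the bound (\ref{bound}) is saturated exponentially fast.

At the crossover $K(0.55)=1.18$, so the correction is large at $\epsilon=1$. The leading order gives $R=0.74$. Equation~(\ref{NLO}) as written, which is the form supported by the $d=3$ calculation, gives $0.50$. Expanding $1/R$ or $R$ to first order instead gives $0.47$ or $0.30$, and the truncated series for $R^2$ is unusable. We regard
\begin{equation}
\delta M_D(T_{\rm pc})\approx(0.5\pm0.2)\,m_\pi(T_{\rm pc})
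\label{estimate}
\end{equation}
as an estimate, with an error that only reflects this spread. The physical pion screening mass at $T_{\rm pc}$ is roughly $0.2$ GeV~\cite{hotqcd}. If scaling extends that far, $\delta M_D$ is about $0.1$ GeV.

The strange charmed mesons behave differently. They are $O(4)$ singlets and cannot couple linearly to $\phi_a$. Their leading coupling is to $\phi^2$, which is irrelevant on a line because $\Delta_{\phi^2}>1$. First-order perturbation theory therefore gives the leading singularity,
\begin{equation}
M_{D_s}(0^\pm)=M^\pm_{\rm reg}(T)+c_\pm\langle\phi^2\rangle_{\rm sing}\,,
\label{Ds}
\end{equation}
with non-universal constants $c_\pm$. This is the familiar behavior of observables that are neutral under the critical symmetry~\cite{singlet}. Along $T_{\rm pc}$ we have $t\propto m_l^{y_t/y_h}$ and $\langle\phi^2\rangle_{\rm sing}\propto m_l^{\Delta_{\phi^2}/y_h}$, so
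\begin{equation}
\delta M_{D_s}(T_{\rm pc})=\delta_s+c_1m_l^{0.539}+c_2m_l^{0.670}+\cdots\,.
\end{equation}
For $m_s\neq0$ no symmetry relates the two states, so $\delta_s$ is generically nonzero. It follows that\footnote{
At very small $m_l$ the scalar $D_s$ lies above the $D_s+3\pi$ threshold, the lowest one allowed by isospin and reflections. Its mass then means the real part of the pole. If the threshold were used instead, the ratio would tend to $R/3\le1/3$.}
\begin{equation}
\frac{\delta M_D(T_{\rm pc})}{\delta M_{D_s}(T_{\rm pc})}\propto m_l^{0.403}\to0\,.
\label{ratio}
\end{equation}
If $\delta_s$ vanished by accident, the ratio would diverge. In neither case does it approach unity, however heavy the heavy quark is. An approximate equality at the physical $m_l$ is not excluded, but heavy quark symmetry does not protect it.

\section{Flavor correlations}

The derivative $\partial M/\partial m_l$ is the connected correlation between the meson and the light scalar density, per unit length of the meson line. It plays the role of the mixed susceptibility $\chi_{\sigma D}$ of Refs.~\cite{source,fluc}, and it is defined without a charmed mean field.

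For the non-strange states, the scaling argument applies to each mass after its regular part is removed:
\begin{equation}
M_D(0^\pm)=M_{\rm reg}(T)+m_\pi\left[\bar R(w)\pm\frac12R(w)\right]\,.
\label{each}
\end{equation}
The average of the two levels in Eq.~(\ref{levels}), with $\int d^3k\,(2\pi)^{-3}(k^2+m^2)^{-1}=-m/4\pi$, gives
\begin{equation}
\bar R(w)=\frac{\pi\epsilon}{24}\left(\sqrt{1+w}+3\sqrt{1-w}\right)+O(\epsilon^2)\,,\qquad w<1\,.
\end{equation}
The singular parts of these correlations are thus fixed by the light sector, including their normalization.

For the strange states we differentiate Eq.~(\ref{Ds}). The Maxwell relation $\partial\langle\phi^2\rangle/\partial h=-2\,\partial v/\partial r_0$ yields, for the leading singularity,
\begin{equation}
\frac{\partial M_{D_s}(0^\pm)}{\partial m_l}\propto c_\pm\frac{\partial\Sigma}{\partial T}\,.
\label{maxwell}
\end{equation}
Each derivative with respect to $m_l$ or $T$ lowers the power of $m_l$ by $1$ or $y_t/y_h$, respectively. The resulting exponents are listed in Table~\ref{tab:exp}.

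\begin{table}
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\Sigma$ & $M_K,\ M_D,\ M_B$ & $M_{D_s},\ M_{B_s}$\\
\hline
singular part & $0.209$ & $0.403$ & $0.670$\\
$\partial/\partial m_l$ & $-0.791$ & $-0.597$ & $-0.330$\\
$\partial/\partial T$ & $-0.330$ & $-0.136$ & $+0.132$\\
\hline
\end{tabular}
\caption{
Powers of $m_l$ at fixed $z$ for the singular parts of the condensate and the meson masses, and for their derivatives.
}
\label{tab:exp}
\end{center}
\end{table}

Equation~(\ref{maxwell}) confirms the proposal that strange charmed mesons carry a remnant of $O(4)$ criticality, and it identifies that remnant. Their correlation with the light density diverges in the chiral limit and follows $\partial\Sigma/\partial T$ rather than $\chi_\sigma$. The non-strange correlation is more singular. The temperature slope of $M_D$ also diverges, whereas that of $M_{D_s}$ stays finite.

\section{Conclusions}

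Under assumptions (i)--(iii), the mean-field relation $\delta M\propto\Sigma$ is replaced near the chiral transition by $\delta M=m_\pi R(w)$. The universal function $R$ is given by Eq.~(\ref{NLO}) to next-to-leading order, and it obeys Eq.~(\ref{lowT}) on the low-temperature side. The splitting becomes independent of the heavier flavor, even for the kaon. It depends strongly on the light flavor, as Eq.~(\ref{ratio}) shows.

The exponents and the limit (\ref{lowT}) do not rely on truncating the $\epsilon$ expansion, but the number in Eq.~(\ref{estimate}) does. We have not determined the corrections to scaling at the physical quark mass. The results concern screening masses, read off at distances beyond $1/m_\pi$. At much shorter distances the operator product expansion makes the difference of the two correlators linear in $\Sigma$, so there is no conflict with sum rules or Ward identities. Real-time poles and widths require a separate treatment of the critical dynamics.

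Equation~(\ref{main}) can be tested on the lattice, since $\delta M$, $m_\pi$ and $w$ are measurable on the same configurations. As $m_l$ is lowered, continuum data for $\delta M/m_\pi$ from $K$, $D$ and $B$ mesons at different temperatures should fall on a single curve in $w$.

\end{document}
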